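\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mean}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\logmean}[1]{\mean{#1}_{\mathrm{log}}}
\newcommand{\geomean}[1]{\mean{#1}_{\mathrm{geo}}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\fnum}{f^{\mathrm{num}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}

\title{Entropy Stable and Locally Linearly Stable High-Order Schemes for the Euler Equations}
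\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropy stable high-order methods can amplify small perturbations of stable flows at an
exponential rate. Since Gassner, Sv\"ard and Hindenlang observed this for Burgers' equation
and for density waves of the Euler equations, it has been open whether high order, entropy
stability and local linear stability can be guaranteed by one scheme. This article gives an
affirmative answer.

Firstly, two explicit entropy conservative fluxes are derived for the strictly convex entropy
$\rho^2 p^{-1/\gamma}$. One reproduces the continuous perturbation estimates along every
density wave. The other one yields a purely imaginary spectrum at every subsonic density wave
on Cartesian meshes. Secondly, it is shown that no pressure equilibrium preserving flux
conserving the physical entropy has either property. Finally, discontinuous Galerkin schemes
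of arbitrary order are constructed that are entropy stable for the physical entropy and
reproduce the perturbation estimates along every density wave, whatever its amplitude or
resolution. A corresponding result is proven for Burgers' equation.
\end{abstract}

\section{Introduction}

Many robust high-order methods for conservation laws combine entropy conservative two-point
fluxes \cite{tadmor} with summation-by-parts (SBP) operators \cite{lmr,fc,gwk}. An entropy
estimate bounds the solution, but not the difference of two solutions. Gassner, Sv\"ard and
Hindenlang \cite{gsh} found that such schemes can lack \emph{local linear (energy) stability}:
perturbations of a base flow grow exponentially although they do not in the differential
equation. Their examples are positive base flows of Burgers' equation and density waves of the
Euler equations. They traced the growth to an antidiffusive part of the two-point flux.
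Removing this part destroys the symmetry of the flux, on which the high order depends. This
leads to the question whether a high-order scheme can be both entropy stable and locally
linearly stable.

Ranocha and Gassner \cite{rg} demonstrated that preserving pressure equilibria is no remedy.
They also tried to obtain the arithmetic mean in the density flux by passing to another entropy
of Harten \cite{harten}, with a negative result. Chan \cite{chan} reported favourable numerical
evidence for an entropy correction by artificial viscosity. Recently, the practical impact of
the instability \cite{bz} and the role of the acoustic energy \cite{acoustic} have been
studied. No high-order scheme with a proof of both properties seems to be available.

Here, such schemes are constructed. The starting point is the approach of Ranocha
\cite{ranocha}: entropy conservative fluxes are obtained from discrete chain rules in a freely
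chosen set of variables, and every smooth, symmetric and consistent flux gives high order. In
variables adapted to density waves, this yields entropy \emph{conservative} schemes that are
locally linearly stable, either in the sense of energy estimates (Theorem~\ref{thm:energy}) or
in the sense of the eigenvalue test of \cite{gsh,rg} (Theorem~\ref{thm:spectrum}). The entropy
is one of Harten's. For the physical entropy, there are two obstructions
(Theorems~\ref{thm:log} and~\ref{thm:barrier}). The main result, Theorem~\ref{thm:main},
avoids both by means of a dissipation operator that is monotone in the square root of the
density.

Sections~\ref{sec:euler} and~\ref{sec:sbp} contain the continuous estimates and their discrete
counterparts. The fluxes are derived in section~\ref{sec:fluxes}, and the obstructions are
proven in section~\ref{sec:obstructions}. Afterwards, the dissipative schemes are constructed
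in section~\ref{sec:dissipation}. Section~\ref{sec:summary} lists conclusions and limitations.

\section{Euler Equations}
\label{sec:euler}

The Euler equations $\partial_t u+\operatorname{div}f(u)=0$ are considered on a periodic box in
$\R^d$. With $v_n=v\cdot n$ for $n\in\R^d$ and $\gamma>1$,
\[
  u=\begin{pmatrix}\rho\\ \rho v\\ E\end{pmatrix},\qquad
  f(u)\cdot n=\begin{pmatrix}\rho v_n\\ \rho v v_n+pn\\ (E+p)v_n\end{pmatrix},\qquad
  E=\frac12\rho|v|^2+\frac{p}{\gamma-1}.
\]
All states satisfy $\rho,p>0$. Let $s=\log(p/\rho^\gamma)$ and
\[
  \Theta=p^{1/\gamma},\qquad z=\frac{\rho}{\Theta}=e^{-s/\gamma},\qquad
  H=\frac{\gamma}{\gamma-1}\Theta^{\gamma-1}.
\]
Since $H$ is the derivative of the internal energy $\Theta^\gamma/(\gamma-1)$,
\begin{equation}
\label{eq:dTheta}
  H\,\dd\Theta=\dd E-v\cdot\dd(\rho v)+\tfrac12|v|^2\dd\rho .
\end{equation}

\subsection{Entropies}

The entropies of Harten \cite{harten} can be written as $U_g=\Theta g(z)$, with entropy flux
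$U_gv$. Setting $G=g-zg'$, the entropy variables $w=U_g'(u)$ and the flux potential
$\psi=w\cdot(f\cdot n)-U_gv_n$ are given by
\begin{equation}
\label{eq:w}
  w\cdot\dd u=g'\,\dd\rho+G\,\dd\Theta,\qquad \psi=-\frac{G\,p\,v_n}{H}.
\end{equation}
Differentiating \eqref{eq:dTheta} and \eqref{eq:w} once more,
\[
  U_g''(u)(\dd u,\dd u)=\Theta g''\,\dd z^2-\frac GH\big(\rho|\dd v|^2+H'(\Theta)\,\dd\Theta^2\big).
\]
Hence, $U_g$ is strictly convex if $g''>0>G$. Two such entropies will be used,
\[
  U_{\mathrm{phys}}=-\frac{\rho s}{\gamma}\quad(g=z\log z,\ G=-z),\qquad
  U_2=\frac{\rho^2}{2p^{1/\gamma}}\quad(g=z^2/2,\ G=-z^2/2).
\]

\subsection{Density Waves}

A density wave is a solution with constant $v=\bar v$ and $p=\bar p$, whose density is advected
with the velocity $\bar v$. With $D_t=\partial_t+\bar v\cdot\nabla$, the equations linearised
about it are
\[
  \rho D_t\delta v+\nabla\delta p=0,\qquad
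  D_t\delta p+\gamma\bar p\operatorname{div}\delta v=0,\qquad
  D_t\delta z=-\delta v\cdot\nabla z .
\]
Let $W>0$ be a $C^1$ function. The norms given by
$A^2=\int\big(\rho|\delta v|^2+\delta p^2/(\gamma\bar p)\big)$ and $Z^2=\int W(z)\,\delta z^2$ fulfil
\begin{equation}
\label{eq:continuous}
  A(t)=A(0),\qquad Z(t)\le Z(0)+C\,A(0)\int_0^t\|\nabla z\|_\infty .
\end{equation}
Linear growth does occur, since a constant $\delta v$ changes the speed of the wave. Exponential
growth does not.

\section{Summation-by-Parts Operators and Local Linear Stability}
\label{sec:sbp}

\begin{definition}
A periodic SBP operator consists of a diagonal mass matrix $M$ with entries $M_i>0$ and
derivative matrices $D_1,\dots,D_d$ such that $MD_j$ is skew-symmetric and $D_j1=0$.
\end{definition}

The vectors $n_{ik}=2M_i\big((D_1)_{ik},\dots,(D_d)_{ik}\big)$ satisfy $n_{ki}=-n_{ik}$ and
$\sum_kn_{ik}=0$. For a two-point flux depending linearly on $n$, the flux differencing scheme is
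\begin{equation}
\label{eq:fluxdiff}
  M_i\dot u_i=-\sum_k\fnum(u_i,u_k;n_{ik}).
\end{equation}
This covers central finite differences, Fourier collocation, and the discontinuous Galerkin
spectral element method (DGSEM) with equal volume and surface fluxes. The notation
$\|y\|_M^2=\sum_iM_i|y_i|^2$ and $V=\sum_j\bar v_jD_j$ will be used. The matrix $V$ is
skew-adjoint for this norm.

Jumps and means are denoted by
\[
  \jump a=a_+-a_-,\quad \mean a=\frac{a_-+a_+}2,\quad
  \logmean a=\frac{\jump a}{\jump{\log a}},\quad \geomean a=\sqrt{a_-a_+}.
\]
For a pair of nodes $(i,k)$, the index $-$ refers to $i$ and $+$ to $k$.

Two known facts about smooth, symmetric and consistent fluxes are needed. Firstly, the derivative
of such a function with respect to either argument at $u_-=u_+$ is half the derivative of its
restriction to the diagonal. Consequently, \eqref{eq:fluxdiff} has the order of accuracy of the
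$D_j$ \cite[Lemma~3.1, Theorem~3.1]{ranocha}. Secondly, if the flux is entropy conservative,
i.e.\ $\jump w\cdot\fnum=\jump\psi$, then $\sum_iM_iU(u_i)$ is constant \cite{lmr,fc}.

\begin{definition}
\label{def:energy}
A semidiscretisation with $C^1$ right hand side \emph{preserves density waves} if $\dot v=0$ and
$\dot p=0$ whenever $v$ and $p$ are constant in space. It is \emph{locally energy stable with
weight $W$} if, in addition, its linearisation along every discrete density wave satisfies
\begin{equation}
\label{eq:discrete}
  A(t)\le A(0),\qquad Z(t)\le Z(0)+C\,A(0)\int_0^t\Lambda
\end{equation}
as long as the wave exists, where
\[
  A^2=\sum_iM_i\Big(\rho_i|\delta v_i|^2+\frac{\delta p_i^2}{\gamma\bar p}\Big),\quad
  Z^2=\sum_iM_iW(z_i)\delta z_i^2,\quad
  \Lambda=\max_i\sum_k\frac{|n_{ik}|}{M_i}|z_k-z_i| .
\]
The constant $C$ may depend on $\gamma,\bar v,\bar p$, fixed parameters of the method, and upper
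and lower bounds of the density on $[0,t]$. It must not depend otherwise on $t$ or the mesh.
\end{definition}

Since $\Lambda$ is a discrete version of $\|\nabla z\|_\infty$, \eqref{eq:discrete} mimics
\eqref{eq:continuous}. In the computations of \cite{gsh,rg}, the base flow is frozen instead.

\begin{definition}
A semidiscretisation is \emph{spectrally stable} at a state if the Jacobian of its right hand
side in the conserved variables has no eigenvalue with positive real part.
\end{definition}

\begin{remark}
At a state that is not stationary, the eigenvalues depend on the choice of variables, and they
need not describe the growth of perturbations. Therefore, the two notions are treated separately.
\end{remark}

\section{Entropy Conservative Fluxes}
\label{sec:fluxes}

\subsection{Using \texorpdfstring{$z,v,\Theta$}{z, v, Theta} as Variables}

Following \cite[Procedure~4.1]{ranocha}, the chain rule $\dd p=\Theta\,\dd H$ is made exact for
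jumps by the smooth mean value
\[
  \mean\Theta_\gamma=\frac{\jump p}{\jump H}
  =\frac{\gamma-1}{\gamma}\frac{\jump{\Theta^\gamma}}{\jump{\Theta^{\gamma-1}}}.
\]
Leaving the density flux $\mu$ free, set
\begin{equation}
\label{eq:F}
  \theta=\mean\Theta_\gamma\mean{v_n},\qquad
  F(\mu)=\begin{pmatrix}F_\rho\\F_{\rho v}\\F_E\end{pmatrix}
  =\begin{pmatrix}
    \mu\\
    \mu\mean v+\mean p\,n\\
    \frac12\mu\,v_-\cdot v_++\mean H\theta-\frac14\jump p\jump{v_n}
  \end{pmatrix}.
\end{equation}
The momentum flux has the kinetic energy preserving form of Jameson \cite{jameson}. The flux
$\theta$ and the choice $\mu=\logmean z\theta$ are due to Artiano et al.\ \cite{artiano}, who use
them in the potential temperature formulation. Here, the freedom in $\mu$ will be exploited.

\begin{lemma}
\label{lem:entropy}
For every $g$ and $\mu$,
\begin{equation}
\label{eq:production}
  \jump w\cdot F(\mu)-\jump\psi=\jump{g'}\mu+\jump G\theta .
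\end{equation}
This equals $\jump z(\mu-\mean z\theta)$ for $U_2$ and $\jump{\log z}(\mu-\logmean z\theta)$ for
$U_{\mathrm{phys}}$. Adding $(0,\sigma,\sigma\cdot\mean v)$ to the flux, $\sigma\in\R^d$, adds
$-\mean{G/H}\,\sigma\cdot\jump v$ to \eqref{eq:production}.
\end{lemma}

\begin{proof}
For both signs,
\begin{equation}
\label{eq:key}
  F_E-v_\pm\cdot F_{\rho v}+\tfrac12|v_\pm|^2F_\rho
  =\mean H\theta-\tfrac14\jump p\jump{v_n}-\mean p\,v_{n,\pm}
  =H_\pm\theta-p_\pm v_{n,\pm}.
\end{equation}
In the first step, the terms containing $\mu$ cancel. The second one uses
$a_\pm=\mean a\pm\frac12\jump a$ and $\jump H\theta=\jump p\mean{v_n}$. By \eqref{eq:dTheta} and
\eqref{eq:w}, $w_\pm\cdot F-\psi_\pm=g'_\pm\mu+G_\pm\theta$, which gives \eqref{eq:production}.
Similarly, $w_\pm\cdot(0,\sigma,\sigma\cdot\mean v)=\mp\frac12(G/H)_\pm\,\sigma\cdot\jump v$.
\end{proof}

For $g=1$, \eqref{eq:production} vanishes for all $\mu$. Thus, $\Theta$ is conserved in addition
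to $u$. This controls the acoustic energy, whose relevance for the density wave problem is the
subject of \cite{acoustic}.

\begin{lemma}
\label{lem:acoustic}
Let $\mu_{ik}=-\mu_{ki}$ be arbitrary $C^1$ functions of the nodal states, and let $F_{ik}$,
$\theta_{ik}$ be given by \eqref{eq:F} for $u_i,u_k,n_{ik},\mu_{ik}$. Then the scheme
\begin{equation}
\label{eq:scheme}
  M_i\dot u_i=-\sum_kF_{ik}
\end{equation}
is conservative, preserves density waves, and fulfils
\begin{equation}
\label{eq:z}
  M_i\dot\Theta_i=-\sum_k\theta_{ik},\qquad
  M_i\dot z_i=-\frac1{\Theta_i}\sum_k(\mu_{ik}-z_i\theta_{ik}).
\end{equation}
Its linearisation along any discrete density wave satisfies $A(t)=A(0)$.
\end{lemma}

\begin{proof}
Conservation follows from $F_{ki}=-F_{ik}$. The equation for $\Theta$ results from
\eqref{eq:dTheta}, \eqref{eq:key} and $\sum_kn_{ik}=0$, and implies the one for $z$. Moreover,
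\[
  M_i\rho_i\dot v_i=-\tfrac12\sum_k\big(\mu_{ik}(v_k-v_i)+p_kn_{ik}\big).
\]
Hence, $\dot v$ and $\dot\Theta$ vanish if $v$ and $p$ are constant.

Let $\bar\Theta,\bar H$ be the values belonging to $\bar p$. The functional
\begin{equation}
\label{eq:functional}
  \mathcal A=\sum_iM_i\Big(\frac12\rho_i|v_i-\bar v|^2
  +\frac{\Theta_i^\gamma-\bar\Theta^\gamma}{\gamma-1}-\bar H(\Theta_i-\bar\Theta)\Big)
\end{equation}
is an affine combination of the totals of $\rho,\rho v,E,\Theta$ and is therefore constant along
every solution. Perturb the initial value of a density wave by $\tau\,\delta u(0)$. The solution
is $C^1$ in $\tau$, and $\mathcal A=\frac12\tau^2A(t)^2+o(\tau^2)$ at each time $t$. Thus,
$A(t)=A(0)$.
\end{proof}

\begin{remark}
Each summand in \eqref{eq:functional} is non-negative and vanishes only for
$(v_i,p_i)=(\bar v,\bar p)$. Hence, $\mathcal A$ also controls finite perturbations of velocity
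and pressure in the nonlinear scheme.
\end{remark}

\subsection{Variant 1: Energy Stability}

\begin{theorem}
\label{thm:energy}
The flux $\fnum=F(\mean z\theta)$ is smooth, symmetric, consistent, and entropy conservative for
$U_2$. For every periodic SBP operator, the scheme \eqref{eq:fluxdiff} has the order of the
operator and is locally energy stable with weight $W=1$.
\end{theorem}

\begin{remark}
The density flux $\mean{\rho/\Theta}\mean\Theta_\gamma\mean{v_n}$ reduces to
$\mean\rho\mean{v_n}$ for equal pressures, but depends on the pressure in general. This is why
the negative result of \cite{rg} about the arithmetic mean is not contradicted.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Smoothness and symmetry are evident, and consistency follows from
$H\Theta=\gamma p/(\gamma-1)$. By Lemmas~\ref{lem:entropy} and~\ref{lem:acoustic}, only the
estimate of $Z$ remains. Equation \eqref{eq:z} becomes
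\[
  M_i\dot z_i=-\frac12\sum_k\frac{\theta_{ik}}{\Theta_i}(z_k-z_i).
\]
On a density wave, $\theta_{ik}/\Theta_i=\bar v\cdot n_{ik}$. Therefore,
$\delta\dot z=-V\delta z+r$, where
\[
  M_i|r_i|\le C\sum_k|n_{ik}|\,|z_k-z_i|\,(e_i+e_k),\qquad e_i=|\delta v_i|+|\delta p_i| .
\]
The kernel $|n_{ik}||z_k-z_i|$ is symmetric, and its $i$-th row sum is at most $M_i\Lambda$.
Schur's test gives $\|r\|_M\le C\Lambda\|e\|_M\le C\Lambda A(0)$. Since $V$ is skew-adjoint,
\eqref{eq:discrete} follows.
\end{proof}

\subsection{Variant 2: Spectral Stability}

In \cite{gsh}, the central flux $\mean f\cdot n$, which is not entropy conservative, passes the
eigenvalue test. Its spectrum is shared by the flux
\begin{equation}
\label{eq:variant2}
  \fnum=F(\mu)+\begin{pmatrix}0\\ \sigma\\ \sigma\cdot\mean v\end{pmatrix},\qquad
  \sigma=\frac\theta4\jump z\jump v,\qquad
  \mu=\theta\Big(\mean z-\frac18\mean{z^2/H}\,|\jump v|^2\Big).
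\end{equation}

\begin{theorem}
\label{thm:spectrum}
The flux \eqref{eq:variant2} is smooth, symmetric, consistent, and entropy conservative for $U_2$.
For every periodic SBP operator and every state with constant $v=\bar v$ and $p=\bar p$, the
Jacobian of \eqref{eq:fluxdiff} has the same eigenvalues as for the central flux. If the $D_j$
commute and $|\bar v|^2<\gamma\bar p/\rho_i$ for all $i$, these eigenvalues are purely imaginary.
\end{theorem}

\begin{remark}
The $D_j$ commute in one space dimension and on Cartesian tensor product meshes. The test case
of \cite{gsh} is subsonic and uses such a mesh.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
The flux differs from Variant~1 by smooth symmetric terms that vanish for $u_-=u_+$. By
Lemma~\ref{lem:entropy}, its entropy production is
$\jump z(\mu-\mean z\theta)+\frac12\mean{z^2/H}\,\sigma\cdot\jump v=0$.

The perturbations $\delta\rho$,
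\[
  q=\delta(\rho v)-\bar v\,\delta\rho=\rho\,\delta v,\qquad
  \delta p=(\gamma-1)\big(\delta E-\bar v\cdot\delta(\rho v)+\tfrac12|\bar v|^2\delta\rho\big)
\]
arise from $\delta u$ by a constant invertible linear map, which does not change the spectrum.
The linearised flux of $q$ is
\[
  \delta\big(\mu(\mean v-\bar v)+\sigma+\mean pn\big)
  =\bar v_n\big(\mean\rho\mean{\delta v}+\tfrac14\jump\rho\jump{\delta v}\big)+\mean{\delta p}n
  =\bar v_n\mean q+\mean{\delta p}n .
\]
In the flux of $\delta p$, the terms $\frac12\mu(v_--\bar v)\cdot(v_+-\bar v)$,
$\sigma\cdot(\mean v-\bar v)$ and $\jump p\jump{v_n}$ are of second order. Since
$\mean H\mean\Theta_\gamma$ is symmetric and consistent with $\gamma p/(\gamma-1)$, what remains is
\[
  (\gamma-1)\,\delta\big(\mean H\theta-\mean p\bar v_n\big)
  =\bar v_n\mean{\delta p}+\mean{c^2q}\cdot n,\qquad c^2=\gamma\bar p/\rho .
\]
The flux of $\delta\rho$ is $\bar v_n\mean{\delta\rho}$ plus terms in $q$ and $\delta p$. Thus, the
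Jacobian is block triangular. Its diagonal blocks are $-V$ and the operator of
\begin{equation}
\label{eq:block}
  \dot q_j=-Vq_j-D_j\delta p,\qquad \delta\dot p=-V\delta p-\sum_jD_j(c^2q_j).
\end{equation}
Linearising the central flux gives the same triangular structure and the same diagonal blocks.

Let the $D_j$ commute. Then the pairs $(q,\delta p)$ with $q_j=D_j\phi$ for some $\phi$ form an
invariant subspace of \eqref{eq:block}. The map on the quotient is induced by $-V$ and has
imaginary eigenvalues. On the subspace, $Vq_j=D_j(\bar v\cdot q)$, so that
\[
  \dot q_j=-D_j(\bar v\cdot q+\delta p),\qquad
  \delta\dot p=-\sum_jD_j(c^2q_j+\bar v_j\delta p).
\]
Multiply these equations by $c^2q_j+\bar v_j\delta p$ and $\bar v\cdot q+\delta p$, respectively.
Since the $D_j$ are skew-adjoint and $c$ is frozen,
$\sum_iM_i(c^2|q|^2+2\,\delta p\,\bar v\cdot q+\delta p^2)_i$ is conserved. This form is positive
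definite if $|\bar v|<\min_ic_i$.
\end{proof}

\section{Obstructions for the Physical Entropy}
\label{sec:obstructions}

As in \cite{rg}, a two-point flux is called \emph{pressure equilibrium preserving} if
\[
  \fnum_{\rho v}=\fnum_\rho v+pn,\qquad
  \fnum_E=\tfrac12\fnum_\rho|v|^2+\tfrac{\gamma}{\gamma-1}pv_n
\]
whenever both states have the same $v$ and $p$. Unstable eigenvalues caused by the logarithmic
mean have been computed for particular operators in \cite{gsh,rg}. They cannot be avoided.

\begin{theorem}
\label{thm:log}
Let $\fnum$ be $C^1$, symmetric, consistent, pressure equilibrium preserving, and entropy
conservative for $U_{\mathrm{phys}}$. Consider any periodic SBP operator, any $\bar p$, and any
$\bar v$ with $V\ne0$.
\begin{enumerate}
\item For almost every vector of densities, \eqref{eq:fluxdiff} is not spectrally stable for at
least one of the velocities $\pm\bar v$.
\item There is no weight $W$ for which \eqref{eq:fluxdiff} is locally energy stable.
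\end{enumerate}
\end{theorem}

\begin{proof}
For equal $v$ and $p$, the flux is of the form \eqref{eq:F}, and Lemma~\ref{lem:entropy} forces
$\mu=\logmean z\theta$. Writing $L(z_-,z_+)=\logmean z$, density waves evolve by
\begin{equation}
\label{eq:logscheme}
  \dot z_i=-2\sum_kV_{ik}L(z_i,z_k).
\end{equation}
For fixed $\bar v,\bar p$, they form an open part of an affine subspace in the conserved
variables. Hence, the Jacobian of \eqref{eq:logscheme} is a restriction of the full one. As
$V_{ii}=0$, its trace is the real analytic function
$T(z)=-2\sum_{i,k}V_{ik}\,\partial_1L(z_i,z_k)$. With $t=b/a$,
\[
  \partial_1L(a,b)=\frac{t-1-\log t}{\log^2t},\qquad
  \partial_2L(a,b)=\frac{\log t-1+1/t}{\log^2t}.
\]
Choose a non-zero row $i$ of $V$ and $z_k>0$, $k\ne i$, with $\sum_kV_{ik}z_k\ne0$. As
$z_i\to0$, $z_i(\log z_i)^2\,T(z)\to-2\sum_kV_{ik}z_k$. Thus, $T\ne0$ almost everywhere. Since $T$
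is odd in $\bar v$, the first claim follows.

If \eqref{eq:discrete} holds, $Z$ does not increase for perturbations with $A(0)=0$. Its rate of
change is odd in $\bar v$ and must therefore vanish. For $V_{ik}\ne0$, the coefficient of
$\delta z_i\delta z_k$ gives $W(a)\partial_2L(a,b)=W(b)\partial_1L(a,b)$ for all $a,b>0$. Hence,
$r(t)=\partial_2L/\partial_1L=W(b)/W(a)$ satisfies $r(t^2)=r(t)^2$. This contradicts
$r(t)\sim(\log t)/t$ as $t\to\infty$.
\end{proof}

If the unweighted norm is required, adding dissipation does not help either. In that case, the
classical order barrier of Godunov \cite{godunov} extends to nonlinear schemes.

\begin{theorem}
\label{thm:barrier}
Consider any semidiscretisation that keeps constant states fixed, conserves $\sum_iM_i\rho_i$,
does not increase $\sum_iM_iU_{\mathrm{phys}}(u_i)$, and is locally energy stable with $W=1$. Let
$\dot z=R(z)$ be its restriction to density waves with $\bar v\ne0$. Then $J=R'(1)$ has
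non-negative off-diagonal entries. In particular, no row of $J$ approximates $-\bar v\cdot\nabla$
exactly for all polynomials of degree at most two.
\end{theorem}

\begin{proof}
The symmetric part of $MR'(z)$ is negative semidefinite, and $1^TMR'(z)=0$ by conservation. Hence,
the symmetric part annihilates $1$, and $R'(z)1=0$. Thus, $R(z+1)=R(z)$. For every positive vector
$r$, it follows that $R(\tau r)=R(1+\tau r)=\tau Jr+o(\tau)$ as $\tau\downarrow0$.

Entropy stability and conservation give $(\log r)^TMR(\tau r)\le0$, and therefore
$(\log r)^TMJr\le0$. Letting $r_i\to0$ shows $\sum_{k\ne i}J_{ik}r_k\ge0$ for all positive $r_k$,
i.e.\ $J_{ik}\ge0$. Exactness for $|x-x_i|^2$ would force $J_{ik}=0$ for all nodes $x_k\ne x_i$,
contradicting exactness for $x-x_i$.
\end{proof}

\section{Adding Dissipation for the Physical Entropy}
\label{sec:dissipation}

By section~\ref{sec:obstructions}, a weighted norm is needed, and a two-point flux conserving
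$U_{\mathrm{phys}}$ is not enough. The weight will be $W=1/z$, so that $Z$ is twice the norm of the
perturbation of $y=\sqrt z$. Flux differencing with the geometric mean is linear and skew-adjoint
in $y$, as known from square root formulations \cite{reiss,rozema}. It produces some physical
entropy, which can be removed within each element in the spirit of \cite{abgrall,chan}. The
difficulty is to make this correction conservative, high-order accurate, and monotone in $y$.

\subsection{The Scheme}

Let $N\ge1$, and let $\omega_0,\dots,\omega_N$ and $D$ be the weights and the derivative matrix of
the Lobatto--Legendre nodes on $[0,1]$. Nodal vectors are identified with polynomials of degree at
most $N$, and nonlinear operations act nodewise. Norms $|y|$ and gradients on $\R^{N+1}$ refer to
$\scp y{\tilde y}=\sum_i\omega_iy_i\tilde y_i$. The quadrature is exact up to degree $2N-1$. For a
function $\phi$, its error for $\phi(y)\partial_\xi y$ is
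\[
  \mathcal E_\phi(y)=\scp{\phi(y)}{Dy}-\int_{y_0}^{y_N}\phi .
\]
The DGSEM on a uniform periodic mesh of width $h$ is a periodic SBP operator with $M_i=h\omega_i$,
$n_{ik}=2\omega_iD_{ik}\ne0$ for distinct nodes of one element, and $n_{-+}=1$ for the left and right
node of an interface. The interface terms replace the entries $2\omega_iD_{ii}$, which are $-1$
for $i=0$, $1$ for $i=N$, and zero otherwise.

\begin{lemma}
\label{lem:N}
There is a $C^1$ map $\cN\colon(0,\infty)^{N+1}\to\R^{N+1}$, depending only on $N$, with the
following properties. Here, $y=\sqrt z$ and $\phi(y)=y\log y$.
\begin{enumerate}
\item[(a)] $\scp{\cN(z)}1=0$, and $\cN$ vanishes on constants.
\item[(b)] $\scp{\log z}{\cN(z)}\ge4|\mathcal E_\phi(y)|$.
\item[(c)] $X(y)=\cN(y^2)/y$ is monotone, i.e.\ $\scp\delta{X'(y)\delta}\ge0$ for all $\delta$.
\item[(d)] $\cN(z)=O(h^{N+1})$ if $z$ samples a smooth positive function on an element of width $h$.
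\item[(e)] $|\cN(z)|\le C\scp z1$, and $\cN(z)=c_0(z-\scp z1)$ with a constant $c_0>0$ whenever
$\min_iz_i/\scp z1$ is sufficiently small.
\end{enumerate}
\end{lemma}

Fix $\lambda_0>0$ and put $\lambda(\beta)=(\beta^2+\lambda_0^2)^{1/2}$. On each element, let
$\beta=\scp\Theta v$. The density fluxes within an element and at an interface are
\begin{align}
\label{eq:muvol}
  \mu_{ik}&=\logmean z\,\theta_{ik}+\beta n_{ik}\big(\geomean z-\logmean z\big)
  +\lambda(\beta)\,\omega_i\omega_k\big(\cN_i(z)-\cN_k(z)\big),\\
\label{eq:musurf}
  \mu_{-+}&=\mean z\,\theta_{-+}-\tfrac12\lambda(\theta_{-+})\jump z=-\mu_{+-}.
\end{align}
All other $\mu_{ik}$ are zero. On uniform Cartesian meshes in several dimensions, these formulas
are applied to each line of nodes, with the velocity component along the line, and multiplied by
the transverse quadrature weights.

\begin{theorem}
\label{thm:main}
For all $N\ge1$, $d\ge1$ and $\gamma>1$, the scheme \eqref{eq:scheme} with \eqref{eq:muvol} and
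\eqref{eq:musurf} has the following properties.
\begin{enumerate}
\item It conserves mass, momentum and energy. Its truncation error for smooth solutions is
$O(h^N)$, as for the standard DGSEM.
\item It satisfies an entropy inequality for $U_{\mathrm{phys}}$ on every element, for all states.
\item It is locally energy stable with weight $W=1/z$.
\item On each mesh, every discrete density wave exists for all $t\ge0$ and stays bounded and bounded
away from vacuum. Hence, its linearised perturbations grow at most linearly.
\item If the initial value samples a smooth density wave $\rho$, the numerical density $\rho_h$
fulfils $\|\sqrt{\rho_h}-\sqrt\rho\|_M\le Cth^N$ for all $t\ge0$, with $C$ independent of $t$ and $h$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:viscosity}
At shocks, $\Theta$ has to be produced. For this purpose, $(0,\sigma,\sigma\cdot\mean v)$ with
$\sigma=-\alpha\jump v$ may be added to $F_{-+}=-F_{+-}$, where $\alpha\ge0$ is any $C^1$ function
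of the states. By Lemma~\ref{lem:entropy}, this dissipates both $U_{\mathrm{phys}}$ and $-\Theta$,
so \eqref{eq:functional} does not increase. The equation for $z$ changes only by terms quadratic in
$\jump v$. Thus, Theorem~\ref{thm:main} remains valid.
\end{remark}

\subsection{Construction of the Dissipation Operator}

Let $P_0=1,P_1,\dots,P_N$ be orthonormal for $\scp\cdot\cdot$, with $\deg P_j=j$. For $a\in\R^N$
and $\epsilon>0$, set
\[
  \Psi(a)=\sum_{j=1}^N|a_j/\epsilon|^{m/j},\qquad m=2N+1 .
\]
The $j$-th coefficient of smooth data is $O(h^j)$, so that every summand is then $O(h^m)$. All
exponents exceed two. Hence, $\Psi$ is convex and $C^2$, and by direct differentiation and the
Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:Psi}
  2\Psi\le a\cdot\nabla\Psi\le m\Psi,\qquad
  (\nabla\Psi\cdot\dot a)^2\le2\Psi\,\Psi''(\dot a,\dot a)\quad\text{for all }\dot a\in\R^N.
\end{equation}

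\begin{lemma}
\label{lem:Psi}
Let $\phi$ be smooth near a compact interval $I$, with $c=\min_I\phi'>0$. If $\epsilon$ is
sufficiently small, then all $y=\bar y+\sum_ja_jP_j$ with $\bar y\in I$ and $\Psi(a)\le1$ satisfy
\[
  |\mathcal E_\phi(y)|\le C\Psi(a),\qquad
  \sum_j\partial_j\Psi(a)\scp{\phi(y)}{P_j}\ge c\,\Psi(a).
\]
\end{lemma}

\begin{proof}
Let $r=\Psi(a)^{1/m}\in(0,1]$. Then $a_j=\epsilon r^jb_j$ with $|b_j|\le1$. Consider
$y(\tau)=\bar y+\epsilon\sum_j\tau^jb_jP_j$ for $0\le\tau\le1$, so that $y=y(r)$. For small
$\epsilon$, these polynomials take their values where $\phi$ is smooth.

The $l$-th Taylor coefficient of $\phi(y(\tau))$ at $\tau=0$ is a polynomial in $\xi$ of degree at
most $l$. For $\phi(y(\tau))\partial_\xi y(\tau)$, the degree is at most $l-1$. By exactness of the
quadrature, the coefficients of $\mathcal E_\phi(y(\tau))$ vanish for $l\le2N$. Taylor's theorem
gives $|\mathcal E_\phi(y)|\le Cr^m$.

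Next, let $e(\tau)=\phi(y(\tau))-\phi(\bar y)-\phi'(\bar y)(y(\tau)-\bar y)$. Its $\tau$-derivatives
up to order $N$ are $O(\epsilon^2)$, and its Taylor coefficients of order $l<j$ are orthogonal to
$P_j$. Hence,
\[
  \scp{\phi(y)}{P_j}=\phi'(\bar y)a_j+O(\epsilon^2r^j).
\]
Since $|\partial_j\Psi|\le m\epsilon^{-1}r^{m-j}$, the sum in question is at least
$(2c-C\epsilon)\Psi$ by \eqref{eq:Psi}.
\end{proof}

Lemma~\ref{lem:Psi} applies only near constants. For other states, a second function is attached
as follows. Let $\Phi_1$ and $B\ge0$ be $C^2$ functions with $0\le\Phi_1\le2\Psi$ on $\{\Psi\le1\}$,
$B=0$ at $a=0$, and $b=\inf_{\Psi\ge1/2}B>0$. Let $\chi$ be a convex $C^2$ function with $\chi(t)=0$
for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. Define
\begin{equation}
\label{eq:glue}
  \Phi_2=\frac{5B}b-2,\qquad
  \Phi=\begin{cases}\Phi_1+\chi(\Phi_2-\Phi_1),&\Psi\le1,\\ \Phi_2,&\Psi\ge\frac12.\end{cases}
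\end{equation}
On the overlap, $\Phi_2-\Phi_1\ge1$, so both expressions agree and $\Phi$ is $C^2$. Near $a=0$,
$\Phi=\Phi_1$. Let $\vartheta=\chi'(\Phi_2-\Phi_1)\in[0,1]$, extended by $1$ to $\{\Psi>1\}$. Along
every curve,
\begin{equation}
\label{eq:glue2}
  \dot\Phi=(1-\vartheta)\dot\Phi_1+\vartheta\dot\Phi_2,\qquad
  \ddot\Phi\ge(1-\vartheta)\ddot\Phi_1+\vartheta\ddot\Phi_2,\qquad
  \vartheta>0\implies5B/b\ge1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
For positive $y$, let $\bar y=\scp y1$ and $a_j=\scp y{P_j}/\bar y$, and put
\[
  S=1+|a|^2=\frac{|y|^2}{\bar y^2},\qquad \Phi_1=S\,\Psi(a),\qquad B=\log|y|-\scp{\log y}1 .
\]
These functions are homogeneous of degree zero. Take $\epsilon$ so small that Lemma~\ref{lem:Psi}
holds for $I=\{1\}$, and that $\Psi\le1$ implies $|a|^2\le1/6$ and $y/\bar y\ge1/2$.

By Jensen's inequality, $B\ge0$, with equality only for constants. On the unit sphere, $B\to\infty$
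if a component of $y$ tends to zero. Thus, $b>0$, and \eqref{eq:glue} defines $\Phi$. With a constant
$\kappa>0$ to be chosen, set
\[
  X(y)=\kappa|y|^2\nabla\Phi(y),\qquad \cN(z)=y\,X(y).
\]

\emph{Properties (a), (d), (e).} Homogeneity gives $\scp y{X}=0$, and $\nabla\Phi=\nabla\Phi_1=0$
at constants. For smooth data, $a_j=O(h^j)$. Hence, $\Phi=\Phi_1$ for small $h$, and
$\nabla\Phi=O(\max_jh^{m-j})=O(h^{N+1})$. Where $\Psi>1$, differentiating $B$ gives
$\cN(z)=(5\kappa/b)(z-\scp z1)$. The remaining states form a compact subset of the open orthant,
up to scaling. This proves (e).

\emph{Property (c).} Write $\delta=ry+\eta$ with $\eta\perp y$. Since $X'(y)y=X$ and
$\scp y{X'(y)\delta}=-\scp\delta X$,
\[
  \scp\delta{X'(y)\delta}=\scp\eta{X'(y)\eta}=\kappa|y|^2\Phi''(y)(\eta,\eta).
\]
As $\Phi'(y)y=0$, it suffices to show $\ddot\Phi\ge0$ along great circles of the unit sphere,
traversed with unit speed. There, $\ddot y=-y$, so that $\ddot B=\scp{1+\dot y^2/y^2}1>0$.

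Let $\tau=-\dot{\bar y}/\bar y$. Bessel's inequality $\bar y^2+\dot{\bar y}^2\le1$ gives
$\tau^2\le|a|^2$. Moreover,
\[
  \dot\tau=1+\tau^2,\qquad \dot S=2\tau S,\qquad \ddot S=(2+6\tau^2)S,\qquad \ddot a=2\tau\dot a .
\]
By \eqref{eq:Psi}, $6|\tau\dot\Psi|\le\Psi''(\dot a,\dot a)+18\tau^2\Psi$. Therefore, on $\{\Psi\le1\}$,
\[
  \ddot\Phi_1/S=\Psi''(\dot a,\dot a)+6\tau\dot\Psi+(2+6\tau^2)\Psi\ge(2-12\tau^2)\Psi\ge0 .
\]
Now (c) follows from \eqref{eq:glue2}.

\emph{Property (b).} From here on, a dot denotes the derivative in the direction $\phi(y)=y\log y$.
For functions homogeneous of degree zero, it does not depend on the scaling of $y$. If $|y|=1$,
Jensen's inequality gives
\[
  \dot B=\scp{y^2}{\log y}+B\ge B.
\]
If $\bar y=1$ and $\Psi\le1$, then $\scp{\phi(y)}1=O(|a|^2)$ and
\[
  \dot a_j=\scp{\phi(y)}{P_j}-a_j\scp{\phi(y)}1=a_j+O(|a|^2).
\]
For small $\epsilon$, this implies $\dot S\ge0$. By Lemma~\ref{lem:Psi} and \eqref{eq:Psi}, it also
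implies $\dot\Psi\ge(1-C\epsilon^2)\Psi\ge\Psi/2$. Thus, $\dot\Phi_1\ge\Psi/2$, and \eqref{eq:glue2} yields
\[
  \scp{\log z}{\cN(z)}=2\kappa|y|^2\dot\Phi\ge\kappa|y|^2\min\{\Psi,1\}.
\]
On the other hand, $\mathcal E_\phi$ is homogeneous of degree two, because the quadrature is exact
for $y\partial_\xi y$. It is also bounded on the positive part of the unit sphere. With
Lemma~\ref{lem:Psi}, $|\mathcal E_\phi(y)|\le C|y|^2\min\{\Psi,1\}$. Hence, (b) holds for $\kappa=4C$.
\end{proof}

\subsection{Entropy Stability and Local Energy Stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The proof is written for $d=1$. In several dimensions, the contributions of all lines of nodes are
added with their positive weights.

\emph{1.} Conservation is part of Lemma~\ref{lem:acoustic}. For fixed $\beta$, the first two terms of
\eqref{eq:muvol} define, via \eqref{eq:F}, a symmetric and consistent flux, smooth uniformly for
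bounded $\beta$. For continuous data, the interface flux is the physical one. Thus, these parts have
truncation error $O(h^N)$ by \cite[Theorem~3.1]{ranocha}. By (d), the last term of \eqref{eq:muvol}
contributes $O(h^{N+1})/M_i=O(h^N)$.

\emph{2.} By \eqref{eq:w} and \eqref{eq:z}, with $g=z\log z$,
\[
  M_i\frac{\dd}{\dd t}U_{\mathrm{phys}}(u_i)+\sum_k\big(\mean{g'}\mu_{ik}+\mean G\theta_{ik}\big)
  =\frac12\sum_k\Pi_{ik},\qquad \Pi_{ik}=\jump{\log z}\big(\mu_{ik}-\logmean z\theta_{ik}\big).
\]
The entropy fluxes on the left are antisymmetric and consistent. At an interface, $\Pi_{-+}\le0$,
since $|\mean z-\logmean z|\le\frac12|\jump z|$ and $\lambda(\theta)\ge|\theta|$. Within an element,
the antisymmetry of $n_{ik}$ and the values of $\omega_iD_{ii}$ give
\[
  \sum_{i<k}n_{ik}\big(y_iy_k\jump{\log z}-\jump z\big)
  =-4\scp{y\log y}{Dy}+\big(2y^2\log y-y^2\big)\Big|_{y_0}^{y_N}=-4\mathcal E_\phi(y).
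\]
By (a), the last term of \eqref{eq:muvol} sums over $k$ to $\lambda(\beta)\omega_i\cN_i$. Using (b),
\[
  \sum_{i<k}\Pi_{ik}=-4\beta\,\mathcal E_\phi(y)-\lambda(\beta)\scp{\log z}{\cN(z)}\le0 .
\]
Summing the nodal balances over the element proves the entropy inequality.

\emph{3.} On a density wave, $\beta=\bar\Theta\bar v$ and $\theta_{ik}=\beta n_{ik}$, so the logarithmic
means in \eqref{eq:muvol} cancel. With $b_\pm=(\lambda(\beta)\pm\beta)/2>0$,
\begin{equation}
\label{eq:split}
  \mu_{-+}=b_+z_--b_-z_+=\beta y_-y_++b_+y_-(y_--y_+)-b_-y_+(y_+-y_-).
\end{equation}
Dividing $\bar\Theta M_i\dot z_i=-\sum_k\mu_{ik}$ by $y_i$ results in
\begin{equation}
\label{eq:y}
  2\bar\Theta M_i\dot y_i=-\beta\sum_kn_{ik}y_k-\lambda(\beta)\,\omega_iX_i(y)+\Gamma_i(y),
\end{equation}
where $\Gamma$ comes from the last two terms of \eqref{eq:split}.

The first term of \eqref{eq:y} is linear and skew-symmetric. The Jacobian of the second one has a
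non-positive quadratic form by (c). The part of $(\Gamma_-,\Gamma_+)$ containing $b_+$ is
$b_+(y_+-y_-,\;y_-^2/y_+-y_-)$, and its Jacobian has the quadratic form
\[
  -b_+\Big(\delta y_--\frac{y_-}{y_+}\delta y_+\Big)^2\le0 .
\]
The part containing $b_-$ is the same with the nodes exchanged. Hence, \eqref{eq:y} has the form
$\dot y=Y(y)$, where
\begin{equation}
\label{eq:monotone}
  \delta y^TM\,Y'(y)\,\delta y\le0\qquad\text{for all positive }y\text{ and all }\delta y .
\end{equation}

For general states, $M_i\dot z_i$ in \eqref{eq:z} is a sum of products. One factor is a smooth
function of the velocities and pressures in the element or at the interface. The other one depends
only on $z$ and is bounded by $C$ times the oscillation of $z$ there; for $\cN$, this follows from
(a) and $\cN\in C^1$. The oscillation is at most $Ch\Lambda$. Thus, the full linearisation reads
\[
  \delta\dot y=Y'(y)\,\delta y+r,\qquad \|r\|_M\le C\Lambda A .
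\]
Since $Z=2\|\delta y\|_M$, \eqref{eq:monotone} and Lemma~\ref{lem:acoustic} give \eqref{eq:discrete}.

\emph{4.} Conservation of mass bounds $z$ from above. As $\ddot y=Y'(y)\dot y$, \eqref{eq:monotone}
shows that $\|\dot y\|_M$ does not increase. Suppose that $z(t_l)\to z^*$ for some times $t_l$ in the
maximal interval of existence, with $z^*_i=0$ for some $i$. Then $\dot z_i=2y_i\dot y_i\to0$ along
this sequence.

In $\bar\Theta M_i\dot z_i=-\sum_k\mu_{ik}$, the geometric means tend to zero. By (e), the dissipation
term tends to $\lambda(\beta)\omega_ic_0\scp{z^*}1\ge0$. If $i$ has an interface partner $k$, the
interface term tends to $b_\pm z^*_k\ge0$. All these limits must vanish. Therefore, $z^*$ is zero on
the element of $i$ and at the partner. Repeating the argument gives $z^*=0$, which contradicts
conservation of mass. Thus, $z$ stays in a compact subset of the open orthant. In particular, the
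wave is global and $\Lambda$ is bounded.

\emph{5.} By part~1, the nodal values $\tilde y$ of the exact wave satisfy
$\dot{\tilde y}=Y(\tilde y)+O(h^N)$, uniformly in time. The orthant is convex, so
\eqref{eq:monotone} implies $(y-\tilde y)^TM(Y(y)-Y(\tilde y))\le0$. Hence,
$\|y-\tilde y\|_M\le Cth^N$.
\end{proof}

\subsection{Scalar Conservation Laws}

The other example of \cite{gsh} is Burgers' equation with the entropy $u^2/2$, linearised at a
frozen positive base flow $\bar u(x)$. More generally, if $f'(\bar u)>0$, the equation
$\partial_t\delta u+\partial_x(f'(\bar u)\delta u)=0$ conserves $\int f'(\bar u)\,\delta u^2$.

\begin{theorem}
\label{thm:scalar}
Let $f,U\colon\R\to\R$ be smooth, $U''>0$, and let $I$ be a compact interval on which $f'>0$. For
every $N\ge1$, there is a conservative DGSEM with truncation error $O(h^N)$ that is entropy stable
for $U$ for all states, and whose linearisation at any $\bar u$ with nodal values in $I$ does not
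increase $\sum_iM_if'(\bar u_i)\,\delta u_i^2$. In particular, it is spectrally stable there.
\end{theorem}

\begin{proof}
Choose a compact interval $I'$ containing $I$ in its interior, with $f'>0$ on $I'$. Apply
Lemma~\ref{lem:Psi} to $\phi=U'\circ f^{-1}$ on $f(I')$. Let $y=f(u)$ and $a_j=\scp y{P_j}$. Then
\eqref{eq:glue} with $\Phi_1=\Psi$ and $B=|a|^2$ defines a convex function $\Phi(y)$ with
$\scp{\nabla\Phi}1=0$, and $\nabla\Phi=O(h^{N+1})$ for smooth data.

For nodal values in $I'$, $\scp{\phi(y)}{\nabla B}=2\scp{\phi(y)-\phi(\bar y)}{y-\bar y}\ge2cB$.
Hence, $\scp{\phi(y)}{\nabla\Phi}\ge c\min\{\Psi,1\}$ by \eqref{eq:glue2}. By Lemma~\ref{lem:Psi} and
compactness, there is a $\kappa$ with $\kappa\scp{\phi(y)}{\nabla\Phi}\ge|\mathcal E_\phi(y)|$ for all
such states.

Let $\zeta\in[0,1]$ be a smooth function of the nodal values of an element, equal to one near
$I^{N+1}$ and supported in $(I')^{N+1}$. With the entropy conservative flux
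$f^{\mathrm{ec}}=\jump\psi/\jump{U'}$, use the volume term
\[
  \frac\zeta h\big(Dy+\kappa\nabla\Phi(y)\big)_i+\frac{1-\zeta}h\sum_k2D_{ik}f^{\mathrm{ec}}(u_i,u_k)
\]
and the Engquist--Osher surface flux, which is monotone and hence entropy stable. Both parts of the
volume term are conservative and of order $N$. Since $\int_{y_0}^{y_N}\phi$ is the difference of the
entropy flux across the element, the volume term produces the entropy
$-\zeta(\mathcal E_\phi+\kappa\scp{\phi(y)}{\nabla\Phi})\le0$.

Near $\bar u$, $\zeta=1$ and the surface flux is $f(u_-)$. With $\eta=f'(\bar u)\delta u$, summation
by parts gives
\[
  \frac{\dd}{\dd t}\sum_iM_if'(\bar u_i)\,\delta u_i^2
  =-\sum_{\text{interfaces}}\jump\eta^2-2\kappa\sum_{\text{elements}}\Phi''(\eta,\eta)\le0 .\qedhere
\]
\end{proof}

\section{Summary and Conclusions}
\label{sec:summary}

High order, entropy stability and local linear stability have been shown to be compatible in both
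examples in which their conflict was discovered.

For the entropy $U_2$, a change of the two-point flux is sufficient, and no dissipation is needed.
For the physical entropy, no entropy conservative and pressure equilibrium preserving two-point
flux works, and stability in the unweighted norm restricts any conservative entropy stable scheme
to first order. In the norm weighted by $1/z$, arbitrary order has been attained without any
assumption on the density wave. For scalar equations, the same construction works on every
prescribed compact range of base flows with positive wave speed.

All results concern semidiscretisations on periodic domains, and no numerical tests have been
performed. The constants in section~\ref{sec:dissipation} have not been optimised. The density
fluxes depend on the pressure, which can harm positivity at strong pressure jumps \cite{ranocha}.
Thus, shock capturing will still be required in addition to Remark~\ref{rem:viscosity}.

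One variant of the question remains open. Theorem~\ref{thm:main} bounds the actual growth of
perturbations, but makes no statement about the frozen Jacobian in the conserved variables. It has
not been decided here whether a dissipative high-order scheme for the physical entropy can also
pass this eigenvalue test at all subsonic density waves.

\end{document}
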